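\documentclass{elsart}
\usepackage{amsmath,amssymb}
\newtheorem{Th}{Theorem}
\newtheorem{Le}{Lemma}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sS}{\mathsf{S}}

\begin{document}

\begin{frontmatter}
\title{Lifetime of the Glassy States of the Potts Model on the Square Lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the glassy states of the quenched $q$-state Potts model are destroyed by thermal fluctuations within an Arrhenius time whose activation energy does not depend on $q$, on the system size or on the size of the domains. At low temperature $T$, and for any initial condition, the energy per site of the infinite system is arbitrarily small after a time $T^{-2}e^{4/T}$. The time-averaged density of domains and of their junctions decays at least as a power of $tTe^{-1/T}$, down to a level exponentially small in $1/T$. The unit activation energy in this second bound is optimal. The residual energy at exactly $T=0$ is not determined.
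\end{abstract}
\end{frontmatter}

\section{Introduction}

Some lattice models fail to crystallise after a sudden cooling although they contain neither quenched disorder nor kinetic constraints. The simplest is the ferromagnetic Potts model. Lifshitz \cite{lifshitz} and Safran \cite{safran} argued that, with three or more ground states, a planar network of domain walls can become pinned, so that further growth is activated and very slow. On the square lattice at $T=0$ the walls are indeed pinned by their junctions \cite{vinals}.

De Oliveira, Petri and Tom\'e \cite{opt} call a state glassy if its walls carry a positive energy per site when the size $L$ is sent to infinity before the time $t$. By extrapolating numerical data they found such states at $T=0$ for $q>4$, with energies of about $0.07$ and $0.11$ for $q=5$ and $7$. They also reported indications that the glass forms at small positive $T$, and that the escape time from a blocked state grows exponentially with $L$.

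Later simulations found instead a lifetime independent of $L$ \cite{ferrero}, of order $e^{1/T}$ \cite{chippari}, followed by ordinary coarsening. This time is explained by the unit cost of flipping a spin next to a junction. Such an argument describes the first step out of particular states. It does not exclude that the system then meets higher and higher barriers, and entropic barriers that grow with the domain size do occur at $T=0$ \cite{olejarz}.

Much less has been proved. By Holley's theorem \cite{holley}, at fixed $T>0$ a translation invariant initial state approaches the set of Gibbs states. Combined with the usual bound on the relaxation time of a box, his argument brings the energy per site below $\varepsilon$ only after a time $e^{C/\varepsilon T}$, which leaves room for unbounded barriers. Rigorous studies of the Potts energy landscape \cite{nardi,kim} deal with tunnelling between ground states, on lattices that are fixed or grow as $T\to0$. Fast ordering from biased initial or boundary conditions has recently been established for $q=2$ \cite{gs,gg}.

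In this paper we bound the lifetime of the glass for every $q$ and every initial condition. Section two shows that the energy disappears with an activation energy of at most four, whatever $\varepsilon$ is. Section three shows that domains and junctions disappear algebraically in time, with activation energy one, and that this value cannot be lowered. To our knowledge neither statement has been proved before. Both concern $T>0$, and they do not decide whether the values extrapolated in \cite{opt} are correct at exactly $T=0$. Section four is a summary.

\section{Residual energy at low temperature}

We take $N=L^2$ spins, or colours, $s_i\in\mathbb{Z}_q$, with $q\ge2$, periodic boundary conditions and Hamiltonian
\begin{equation}
H=\sum_{\langle ij\rangle}(1-\delta_{s_i,s_j}).
\end{equation}
The Gibbs measure is $\pi\propto e^{-\beta H}$, with $\beta=1/T\ge1$. Each site is updated at rate one, either by the Metropolis rule with a uniformly proposed colour or by the heat-bath rule. The initial distribution is arbitrary, so it may describe a quench from $T=\infty$ or any blocked state. We write $u(t)$ for the mean energy per site, and $C$ for constants that depend only on $q$.

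\begin{Th}
For every $q\ge2$ and $\varepsilon>0$ there is a $\beta_0$ such that, for every initial distribution,
\[
u(t)\le\varepsilon\qquad\text{whenever}\quad \beta\ge\beta_0,\quad L\ge e^{\beta},\quad t\ge\beta^2e^{4\beta}.
\]
\end{Th}

We first show that long pieces of a single row are in equilibrium with their surroundings. We then deduce that a typical wall can be displaced by one lattice spacing at a bounded cost in probability. Neighbouring walls would therefore come into contact, and contact is improbable at low temperature.

The first step uses entropy production, as in \cite{holley,gpv,liu}. Define
\[
\mathcal{E}(\varphi)=\sum_{\{\sigma,\sigma'\}}\min\{\pi(\sigma),\pi(\sigma')\}\,[\varphi(\sigma)-\varphi(\sigma')]^2,
\]
where the sum is over unordered pairs of configurations that differ at one site. The Dirichlet form of the dynamics is at least $\mathcal{E}/2q$. This is immediate for the Metropolis rule. For the heat bath it follows from the inequality $\sum_{a<b}\min\{p_a,p_b\}(\varphi_a-\varphi_b)^2\le2q\,\mathrm{Var}_p\,\varphi$, valid for any distribution $p$ on $q$ colours.

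Let $f_s\pi$ be the distribution at time $s$. The relative entropy $\pi(f_s\ln f_s)$ is nonnegative, and initially at most $N(2\beta+\ln q)$. Since $(x-y)\ln(x/y)\ge4(\sqrt x-\sqrt y)^2$, it decreases at a rate of at least $2\mathcal{E}(\sqrt{f_s})/q$. Let $\mu=f\pi$ be the average of $f_s\pi$ over $0\le s\le t$ and over lattice translations. The map $f\mapsto\mathcal{E}(\sqrt f)$ is convex, so
\begin{equation}\label{D}
D:=\mathcal{E}(\sqrt f)/N\le C\beta/t .
\end{equation}
The free energy decreases in time, and the entropy per site lies between $0$ and $\ln q$. Hence
\begin{equation}\label{u}
u(t)\le\mu(H)/N+\beta^{-1}\ln q .
\end{equation}

\begin{Le}
Let $I$ be a set of $m\le L-2$ consecutive sites of a row. Draw a configuration from $\mu$, and redraw the spins in $I$ from $\pi$ conditioned on all the others. The redrawing changes the probability of any event by at most $me^{\beta}\sqrt{2D}$.
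\end{Le}

\noindent\emph{Proof.} We use canonical paths \cite{js}. Fix the spins outside $I$ and let $\nu$ be the conditional distribution. Join two configurations $X,X'$ of $I$ by changing the spins from left to right. Let $Z_j$ be the configuration after $j$ sites, and $\bar Z_j$ the one obtained with $X$ and $X'$ interchanged. The pair $(Z_j,\bar Z_j)$ determines $(X,X')$. The total energies of the two pairs differ only through the bonds at the cut, so $\nu(X)\nu(X')\le e^{2\beta}\nu(Z_j)\nu(\bar Z_j)$.

The paths that make a given flip $Z\to Z'$ thus have total weight at most $e^{2\beta}\min\{\nu(Z),\nu(Z')\}$. Apply the Cauchy--Schwarz inequality along each path, average over the outside spins, and use translation invariance. This gives $\pi(\mathrm{Var}_\nu\sqrt f)\le m^2e^{2\beta}D$. The redrawn distribution has density $\nu(f)$, and Cauchy--Schwarz again gives $\frac12\pi|f-\nu(f)|\le[2\pi(\mathrm{Var}_\nu\sqrt f)]^{1/2}$. \hfill$\square$

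\medskip
Let $a^-,a,b,b^+$ be the rows $-1,0,1,2$ of a configuration $\sigma$. Call column $i$ \emph{marked} if $a_i\ne b_i$. A marked column is \emph{clean} if $a_i^-=a_i$ and $b_i^+=b_i$, and \emph{thin} otherwise. Let $H_1(X)$ be the energy of $\sigma$ with row $1$ replaced by $X$, and $H_0(Y)$ its energy with row $0$ replaced by $Y$. We shall move a wall up in one copy and down in the other by exchanging spins between them, a device borrowed from disagreement percolation \cite{vdb}.

\begin{Le}
Let $J$ be an interval of marked columns, $\theta$ of which are thin, and suppose that $X_i=b_i$ and $Y_i=a_i$ in the thin ones. Let $\kappa\le2$ be the number of columns adjacent to $J$ in which $X\ne Y$. Exchanging $X$ and $Y$ on $J$ changes $H_1(X)+H_0(Y)$ by at most $2\kappa-\theta$.
\end{Le}

\noindent\emph{Proof.} The horizontal bonds inside $J$ are only exchanged. So are those at an end of $J$ if $X=Y$ in the adjacent column, and any other end contributes at most $2$. Writing $[\,\cdot\,]$ for an indicator, the vertical bonds of column $i$ contribute
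\[
[X_i\ne a_i]+[X_i\ne b_i^+]+[Y_i\ne a_i^-]+[Y_i\ne b_i].
\]
In a clean column this is symmetric in $X_i$ and $Y_i$. In a thin column it is at least $3$ before the exchange and at most $2$ after it. \hfill$\square$

\medskip
We need the following consequence.

\begin{quote}
$(*)$ If column $i$ is thin and all the columns $i-4,\dots,i+4$ are marked, then the energy can be lowered by changing spins in five consecutive sites of these columns, in one of the rows $-1,0,1,2$.
\end{quote}

By symmetry we may suppose that $b_i\ne b_i^+$. Let $J'$ be the maximal interval containing $i$ on which $b\ne b^+$. If $|J'|\ge5$, apply Lemma 2 with $X=b$ and $Y=a$ to five consecutive columns of $J'$ that include $i$. Here $\theta=5$. If $|J'|\le4$, apply it one row higher to $J'$, where $\kappa=0$ and $\theta\ge1$. In both cases the sum of the two energies decreases, so one of them does.

Now assume $L\ge e^\beta$ and $t\ge\beta^2e^{4\beta}$. Fix $0<\eta<1/(18q^5)$ and put $W=\lfloor\eta e^\beta\rfloor$. The symbol $o(1)$ refers to $\beta\to\infty$ at fixed $\eta$, uniformly in $L$, $t$ and the initial distribution. By (\ref{D}), $We^\beta\sqrt D=o(1)$.

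Given $\sigma$, let $\nu_1$ be the Gibbs distribution of row $1$ in the columns $|i|\le W+4$, conditioned on all other spins. Define $\nu_0$ in the same way for row $0$. Let $X$ and $Y$ be independent samples of $\nu_1$ and $\nu_0$.

\begin{Le}
Outside a set of configurations of $\mu$-probability at most $C\eta+o(1)$, the following holds. If column $0$ is marked, then it is clean and $\nu_1(X_0=a_0)\ge\eta^{16}$.
\end{Le}

\noindent\emph{Proof.} Condition on $X=b$ and $Y=a$ in the columns $|i|\le4$. The parts of $(X,Y)$ to the right and to the left of these columns are then independent. We describe the right side, and treat the left side symmetrically.

The \emph{index} $y$ of $X$ is the first $i\ge5$ at which the relation $X_i=b_i^+\ne a_i$ fails, or $W$ if it does not fail before $W$. The \emph{type} of $X$ is the list $(X_5,\dots,X_{y+4})$. There are at most $q^5$ types with a given index. A type is \emph{closing} if $X_j=a_j$ for some $j\in[y,y+4]$. It is \emph{light} if its conditional probability is less than $\eta^2$. For $Y$ we use instead the relations $Y_i=a_i^-\ne b_i$ and $Y_j=b_j$. The \emph{true} types are those of $X=b$ and $Y=a$.

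\emph{The exceptional set.} We first discard $\sigma$ if its energy can be lowered within five consecutive sites of one of the rows $-1,\dots,2$, in the columns $|i|\le W+4$. For five given sites this event has conditional Gibbs probability at most $q^5e^{-\beta}$. By Lemma 1 the union of these events has $\mu$-probability at most $C\eta+o(1)$.

We also discard $\sigma$ if one of the following occurs, for either row and on either side.
\begin{itemize}
\item[(i)] The true values in the columns $|i|\le4$ have probability less than $\eta$.
\item[(ii)] The true type is light and has index $W$.
\item[(iii)] The true type is light and closing, with index $y$, and the light closing types of index at most $y-10$ have total probability less than $\eta$.
\end{itemize}
If the row is itself drawn from its conditional Gibbs distribution, these events have probabilities at most $q^9\eta$, $q^5\eta^2$ and $\eta+10q^5\eta^2$. For (iii), take the largest $y$ that satisfies its last condition, and count separately the indices up to $y-10$ and the remaining ten. By Lemma 1 we have again discarded a $\mu$-probability of at most $C\eta+o(1)$.

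\emph{Meeting of the two rows.} Let $\sigma$ be retained, with column $0$ marked. Say that the right side \emph{succeeds} if $X_j=Y_j$ for some $0<j\le W+4$, all the columns $0\le i<j$ are marked, and $X_i=b_i$, $Y_i=a_i$ in those that are thin. We claim that success has conditional probability at least $\eta^7$.

Success is certain if one of the columns $1,\dots,4$ is unmarked, so assume that they are marked. Let $y^*$ be the smaller of the two true indices. The columns $5\le i<y^*$ are clean. If $y^*<W$, column $y^*$ is unmarked or thin, and by $(*)$ there is an unmarked column in $[y^*,y^*+4]$. In that event both true types are closing and have index at most $y^*+4$. There are three cases.

Suppose first that neither true type is light and $y^*<W$. With probability at least $\eta^4$ both $X$ and $Y$ have their true types. They then succeed at the first unmarked column.

Suppose next that neither true type is light and $y^*=W$. Let $X$ and $Y$ have their true types, and let $J\subset[5,W-1]$ be an interval. By Lemma 2, either setting $X=a$ on $J$ or setting $Y=b$ on $J$ costs an energy of at most $2$. These costs depend only on $\sigma$ and $J$. One of the two alternatives holds for at least $(W-5)^2/4$ intervals. The pairs so obtained are all distinct, and they succeed at the left end of $J$. For large $\beta$ their total probability is at least
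\[
\eta^4e^{-2\beta}(W-5)^2/4\ge\eta^7 .
\]

Suppose finally that a true type, say that of row $1$, is light. Then $y^*<W$ by (ii). Call a type \emph{early} if it is light and closing, with index at most $y^*-6$. By (iii), $X$ is early with probability at least $\eta$. If $X$ is early with index $y$, and $Y$ has index larger than $y+4$, the side succeeds. Indeed $X_j=a_j$ for some $j\in[y,y+4]$, the columns $5,\dots,j$ are clean, and $Y_j=a_j^-=a_j$. The same holds with the rows interchanged. If the true type of row $0$ is not light, we let $Y$ have that type and obtain a probability of at least $\eta^3$. If it is light, we let both rows be early, with indices differing by more than $4$, and obtain at least $\eta(\eta-9q^5\eta^2)\ge\eta^2/2$. This proves the claim.

\emph{The exchange.} By (i), both sides succeed with unconditional probability at least $\eta^2\eta^{14}$. On this event exchange $X$ and $Y$ on the maximal interval around $0$ on which they differ. The exchange preserves this interval, so it is injective. Lemma 2 applies with $\kappa=0$, and afterwards $X_0=a_0$. Hence $\nu_1(X_0=a_0)\ge\eta^{16}$. If column $0$ were thin we would get the lower bound $\eta^{16}e^\beta$, which exceeds $1$ for large $\beta$. \hfill$\square$

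\medskip
\noindent\emph{Proof of Theorem 1.} Let $r_k$ be the $\mu$-probability that a given site is the lowest of a maximal vertical run of exactly $k<L$ equal spins. Lemma 3 gives $r_1\le C\eta+o(1)$.

Fix $k\ge2$, and suppose that a run of length $k$ starts in row $1$ of column $0$. Redraw row $1$ from $\nu_1$. If $X_0=a_0$, a run of length $k-1$ now starts in row $2$. Lemmas 1 and 3 therefore give
\[
\eta^{16}\,[\,r_k-C\eta-o(1)\,]\le r_{k-1}+o(1).
\]
Since $\eta$ is arbitrarily small, induction shows that $r_k\to0$ as $\beta\to\infty$, for each $k$.

Because $\sum_kkr_k\le1$, the density of unsatisfied vertical bonds obeys $\sum_kr_k\le\sum_{k\le n}r_k+1/n$ for every $n$. It therefore tends to zero. The same argument with the axes interchanged applies to the horizontal bonds, and (\ref{u}) completes the proof. \hfill$\square$

\section{Escape from blocked configurations}

The pinned mosaic of domains breaks up on a shorter time scale. Draw each site as a unit square, and let $\Gamma$ be the set of the $H$ edges that separate different colours. The \emph{domains} are the faces of $\Gamma$. A \emph{junction} is a vertex of $\Gamma$ of degree three or four. Let $\rho(s)$ be the mean number of domains plus junctions per site at time $s$.

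\begin{Th}
For every $q\ge2$, $\beta\ge1$, $L$ and $t>0$, and every initial distribution,
\begin{equation}\label{main}
\frac1t\int_0^t\rho(s)\,ds\le C\left[\Big(\frac{\beta e^{\beta}}{t}\Big)^{1/12}+e^{-\beta/10}+\frac1L\right].
\end{equation}
\end{Th}

The left side is the density of domains plus junctions under $\mu$. We show that many domains have at most six sides. From each of these we then construct a route to lower energy that has barrier one and no exponential loss of entropy.

The junctions cut $\Gamma$ into \emph{walls}, each of which separates two fixed colours. A closed wall with no junction is a \emph{loop}. Fix $4\le\ell\le L/2$. A loop is \emph{short} if its length is at most $\ell$. A \emph{cell} is a domain that is an open disc, has perimeter at most $\ell$, and whose boundary passes through junctions at most six times. Cells and short loops do not wind around the lattice, so we may draw them in the plane.

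\begin{Le}
If $\sigma$ has $n(\sigma)$ cells and short loops, its number of domains plus junctions is at most $C[n(\sigma)+N/\ell]$.
\end{Le}

\noindent\emph{Proof.} Let there be $n_j$ junctions, $n_w$ walls other than loops, and $n_d$ domains that are discs. Every other domain has nonpositive Euler characteristic, so Euler's formula on the torus gives $n_d\ge n_w-n_j$. Also $2n_w\ge3n_j$. Hence $n_w\le3n_d$ and $n_j\le2n_d$.

The boundaries of the discs pass through junctions at most $2n_w\le6n_d$ times in all. At least $n_d/7$ of them therefore do so at most six times. At most $4N/\ell$ domains have perimeter larger than $\ell$, so $n_d\le7[n(\sigma)+4N/\ell]$. Finally, at most $2N/\ell$ loops are not short, and the number of domains is at most one plus twice the number of walls, loops included. \hfill$\square$

\medskip
Suppose that a random path of single flips is assigned to each pair $(\sigma,c)$, where $c$ is a cell or a short loop of $\sigma$. The \emph{load} of a configuration $\xi$ and a site $x$ is the expected number of times that the path flips $x$ while in $\xi$, summed over all the pairs $(\sigma,c)$.

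\begin{Le}
The paths can be chosen so that every load is at most $C\ell^9$, and the path of $(\sigma,c)$ starts at $\sigma$, has at most $4\ell^2$ flips, never exceeds the energy $H(\sigma)+1$, and ends with energy at most $H(\sigma)-1$.
\end{Le}

\noindent\emph{Proof.} We read a wall as a word of unit steps. The colour jumps across it by a constant $g\in\mathbb{Z}_q$. Two consecutive perpendicular steps can be interchanged by adding $\pm g$ to the spin in the corner that they form. We call this a \emph{corner flip}. If edge-disjoint pieces of walls are deformed by corner flips, $\Gamma$ remains within the union of the untouched edges and the deformed pieces. So the energy never exceeds its initial value, and it is lower whenever the pieces cover an edge twice.

\emph{Three direct reductions.}

(a) Suppose that a wall of $c$ contains two opposite steps, as every short loop does. A closest such pair forms a subword $d\,e^k(-d)$ with $e\perp d$. We carry $-d$ back next to $d$. An edge is then covered twice.

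Otherwise each wall of $c$ is either straight or a \emph{staircase}, which uses two perpendicular directions. At each passage of the boundary through a junction $v$, call \emph{arms} the two boundary walls, read from $v$, and the other edges of $\Gamma$ at $v$. The arms are edge-disjoint, since neither wall can return to $v$.

(b) Suppose that two arms contain the same step $d$. In each of them we carry the first $d$ to the front. Again an edge is covered twice.

If (b) does not apply either, the three or four arms at each junction use disjoint sets of directions, so at most one of them is a staircase. The additional arms lie outside the angle occupied by the cell. Assign to a staircase the diagonal direction between its two steps, and follow the boundary anticlockwise. Between two straight walls it turns by $0$ or $+90^\circ$, since a right turn leaves no room for a third arm. Between a straight wall and a staircase it turns by $+45^\circ$. For instance, if it leaves along a staircase going north and east, the other arms point west and south. It must have arrived along the western one, which would otherwise lie inside the angle of the cell.

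The total turning is $360^\circ$. The cell is therefore a rectangle with $s$ of its corners replaced by staircases. If $m$ junctions lie in the interior of its four straight sides, it has $4+s+m$ junctions.

(c) Suppose that a side, say the top, is a single wall of length $p$ between two right angles. Descend along both adjacent sides to the first depth $r$ at which one of them meets a horizontal boundary edge. This edge points inwards. Give the $p\times r$ rectangle the colour found above it, row by row and from left to right. The top wall is replaced by a path of at most $p+1$ edges, and no other edge is added to $\Gamma$. At the end this path has $p$ edges, one of which was already in $\Gamma$.

Each reduction has at most $\ell^2$ flips and the required energies. Given one of its flips $(\xi,x)$, we recover $\sigma$ and a boundary vertex of $c$ from at most $C$ choices of orientation and colours, and at most three lengths. In (a) the length is the number of flips already made. In (b) we add the lengths of the two displacements, and in (c) we use $p$ and the position of $x$ in the rectangle. Thus a flip belongs to at most $C\ell^3$ reductions.

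\emph{The remaining cells.} If (c) also fails, each side between two right angles has a junction in its interior. Then $m\ge4$ if $s=0$, $m\ge2$ if $s=1$, and $m\ge1$ if $s=2$ and the staircases replace adjacent corners. Since $4+s+m\le6$, the only possibility is $m=0$, with two staircases at opposite corners.

Write $\sE$ and $\sS$ for steps to the east and south. After a left-right reflection if necessary, the six walls form two paths
\[
\sE^{p}\,w\,\sS^{r}\qquad\text{and}\qquad\sS^{p'}\,w'\,\sE^{r'}
\]
from the upper left corner $P$ to the lower right corner $Q$. Here $p,r,p',r'\ge1$, and $w,w'$ are words in $\sE,\sS$ that contain both letters. The paths meet only at $P$ and $Q$, since the other junctions have degree three. We call any cell of this form a \emph{hexagon}.

A hexagon can shrink at constant energy, as in the breathing mode of a honeycomb network \cite{villain}. Simply erasing its staircases would merge exponentially many paths. We avoid this by transferring their entropy to two new staircases.

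A \emph{move} on $w$ deletes its first letter. If the letter is $\sS$, we give the top row of the hexagon, site by site, the colour found above it. If it is $\sE$, we carry it to the end of $w$ by corner flips, each of which removes a site from the hexagon. We then give the rightmost column the colour found to its right. Moves on $w'$ are the mirror images of these, with $\sE$ and $\sS$ interchanged.

In recolouring a row or column, the first flip changes the energy by at most $+1$, the intermediate ones by at most $0$, and the last by at most $-1$. If there is only one flip, it changes the energy by at most $0$. The total change is negative if the two boundary paths come to share an edge, or if the two outer colours at the displaced corner $P$ or $Q$ are equal.

As $P$ moves, it leaves behind a wall $z$ between the colours above and to the left of the hexagon. Similarly $Q$ leaves a wall $z'$. Each move adds one letter to $z$ or $z'$. We complete the move by carrying this letter, by corner flips, to a uniformly chosen position in its word. These last flips take place in the rectangle spanned by the word. The rectangle consists of sites already removed from the hexagon, which it touches only at $P$ or $Q$, and the word divides it between the two colours.

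We make moves on $w$ and $w'$ alternately, and end the path as soon as the energy is below $H(\sigma)$. We also stop the moves if what is left is no longer a hexagon, after a corner flip of $w$ or $w'$ or after a completed row or column. One of these events occurs within $\ell$ moves, each of at most $3\ell$ flips.

Suppose that the moves stop while the energy still equals $H(\sigma)$. The two boundary paths then share no edge, so they enclose a disc between $P$ and their next meeting point. Each flip has pushed a path into the hexagon, whose interior is free of $\Gamma$. The junctions on the paths are therefore among their meeting points and the six ends of the displayed pieces.

If the paths meet before $Q$, the disc has at most five junctions, because the final straight pieces can meet only at $Q$. If they do not, it has at most six junctions and is by assumption not a hexagon. In both cases it is a cell to which (a), (b) or (c) applies, and we finish with that reduction.

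\emph{The load.} Suppose that $i$ letters $\sE$ and $j$ letters $\sS$ have been deleted from $w$, and $i'$ and $j'$ from $w'$. Then $z$ has $i'$ letters $\sE$ and $j$ letters $\sS$, while $z'$ has $i$ and $j'$. If the stopping rule is ignored, the random insertions make $z$ and $z'$ independent and uniform among such words.

Fix these four numbers, and fix a configuration and its hexagon between two moves. These data determine the six junctions of the original hexagon. The pair $(\sigma,c)$ is then determined by the order of the deleted letters, since no spin outside $c$ has changed. Each such pair leads to the given configuration for at most one value of $(z,z')$. The total probability of arriving there, summed over all $(\sigma,c)$, is thus at most
\begin{equation}\label{entropy}
\frac{\binom{i+j}{i}\binom{i'+j'}{i'}}{\binom{i'+j}{i'}\binom{i+j'}{i}}
=\frac{(i+j)!\,(i'+j')!}{(i'+j)!\,(i+j')!}\le1 .
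\end{equation}
The inequality holds because $i+j$ and $i'+j'$ differ by at most one, and so minimise the product of factorials at fixed sum. There are at most $C\ell^3$ choices of the four numbers.

Now consider a flip $(\xi,x)$ within a move, and count the possible states at the start of that move. For a corner flip of $w$ or $w'$ there are at most $C$, since $x$ identifies the hexagon and the travelling letter. For a flip in a row or column there are at most $C\ell$, since we also need the number of sites already recoloured. By (\ref{entropy}), flips of these two kinds contribute a load of at most $C\ell^4$. For a flip of $z$ or $z'$ we specify the rectangle, in at most $C\ell^4$ ways, and read the word from its colours. These flips contribute at most $C\ell^7$.

For a flip of the final reduction there are at most $C\ell^3$ choices of the reduction. There are then at most $C\ell^2$ choices of the flip that preceded it, which is of one of the first two kinds. This contributes at most $C\ell^{3+2+4}$. \hfill$\square$

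\medskip
\noindent\emph{Proof of Theorem 2.} Along each path $\sigma_0,\dots,\sigma_\tau$ of Lemma 5,
\[
f(\sigma_0)\le2f(\sigma_\tau)+8\ell^2\sum_{k=1}^{\tau}\Big[\sqrt{f(\sigma_k)}-\sqrt{f(\sigma_{k-1})}\Big]^2 .
\]
Moreover $\pi(\sigma_0)\le e^{-\beta}\pi(\sigma_\tau)$, and $\pi(\sigma_0)\le e^{\beta}\pi(\sigma_k)$ for all $k$. Multiply by $\pi(\sigma_0)$, average over the path and sum over $(\sigma,c)$. A configuration can be entered by at most $qN$ different flips, so the load bound gives
\[
\mu(n)/N\le C\ell^9e^{-\beta}+C\ell^{11}e^{\beta}D .
\]
By Lemma 4 and (\ref{D}), the left side of (\ref{main}) is at most
\[
C\,[\,\ell^{-1}+\ell^9e^{-\beta}+\ell^{11}\beta e^\beta/t\,].
\]
Take $\ell=\min\{e^{\beta/10},(t/\beta e^\beta)^{1/12},L/2\}$. If this number is less than $4$, (\ref{main}) follows from $\rho\le2$. \hfill$\square$

\medskip
For $q\ge3$ the activation energy in (\ref{main}) is optimal. Let $L$ be a multiple of $12$ and start from the brick wall
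\[
s_{(x,y)}=\big\lfloor(x+3\lfloor y/2\rfloor)/2\big\rfloor\bmod3 ,
\]
which has $N/4$ domains. Each spin has two neighbours of its own colour, and its other two neighbours differ from it and from each other. Every flip thus costs at least one unit of energy, and the probability of any flip before time $t$ is at most $qL^2te^{-\beta}$. With $L$ of order $\beta$, the left side of (\ref{main}) stays above $1/4-o(1)$ for $t\ll\beta^{-2}e^\beta$. Hence $e^\beta$ cannot be replaced by $e^{\gamma\beta}$ with any $\gamma<1$.

\section{Summary}

We have proved two bounds on the lifetime of the glassy states of the square lattice Potts model, both valid when $L\to\infty$ is taken before $t\to\infty$. At low enough temperature the energy per site is below any prescribed level, including the residual energies of \cite{opt}, from the time $T^{-2}e^{4/T}$ onwards. The time-averaged density of domains and junctions decays at least algebraically beyond the time $T^{-1}e^{1/T}$, until it is exponentially small in $1/T$. In this range the relaxation is therefore not controlled by barriers that grow in proportion to the domain size, whether energetic or entropic. Neither bound distinguishes $q>4$ from $q\le4$.

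The exponents $4$ and $1/12$ are not expected to be optimal. Simulations suggest an activation energy of $2$ for straight walls \cite{ferrero}, and a domain density proportional to $1/t$ \cite{chippari}. We have not computed $\beta_0$, so Theorem 1 makes no claim about the particular temperatures simulated in \cite{opt}. Whether a quench to exactly $T=0$ leaves a positive energy in the infinite system remains open.

\end{document}
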